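# On the classification of hyperbolic root systems of ranks nine to fourteen

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all rational quadratic spaces of signature $(n,1)$, $8\le n\le 13$, which carry a hyperbolic root system of elliptic type. Up to similarity there are nineteen. Equivalently, we classify the non-cocompact arithmetic reflection groups in these dimensions up to commensurability. The proof uses neither the mass formula nor a computer.

## 0. Introduction

Nikulin [N2] proposed to classify the hyperbolic root systems which have restricted arithmetic type and a generalized lattice Weyl vector, and treated the rank three. The systems of elliptic type are those whose Weyl group has finite covolume. Their root lattices are called *reflective*, and their Weyl groups are the arithmetic reflection groups defined over $\mathbb Q$. In dimension $n\ge4$ these are exactly the non-cocompact arithmetic reflection groups.

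Such groups form finitely many commensurability classes (see the survey [Be]). Classifications are known

- for $n=2$ (Nikulin [N2], Allcock [A2]);
- for isotropic lattices with $n=3$ (Scharlau and Walhorn [SW]);
- for $n=4$ (Walhorn [W]) and $n=5$ (Turkalj [T]).

At the other end, Esselmann [E] proved that $n\le 21$ and $n\ne20$. In between there are many examples, due to Vinberg [V], Borcherds [B1]–[B3], Mcleod [Mc] and others, but we know of no published classification. We give one in six dimensions.

**Theorem 1.** *For $n=8,9,10,11,12,13$ the non-cocompact arithmetic reflection groups in hyperbolic $n$-space form exactly $2,6,2,3,2,4$ commensurability classes, respectively. They are listed in Table 1.*

Call an odd prime *bad* for a rational quadratic space if no rescaling of the space contains a lattice which is unimodular at that prime. Part of the proof works in all higher dimensions.

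**Theorem 2.** *A space of signature $(n,1)$, $n\ge8$, which contains a reflective lattice has no bad prime $p\ge7$.*

This is less than the whole program of [N2]. We do not complete the dimensions $6$, $7$ and $14$ to $19$. We do not list the individual lattices in each class, and we do not treat the parabolic and hyperbolic types.

As in [E], [SW], [W] and [T], we start from Vinberg's lemma on cusps. The idea of constructing non-reflective lattices in a prescribed definite genus is used in [E]. The difficulty is that each space contains infinitely many relevant lattices, and all of them must be excluded. We do this with small sublattices, called *blocks*, which obstruct reflectivity whatever happens at the other primes.

## 1. Reflective lattices and reflective spaces

### 1.1. Lattices and roots

Lattices are integral. Hyperbolic lattices have signature $(n,1)$, opposite to the convention of [N2]. We write $U$ for the even unimodular hyperbolic plane, $L(a)$ for $L$ with its form multiplied by $a$, and $I_k=\langle1\rangle^k$.

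A *root* is a vector of positive norm whose reflection preserves the lattice. Let $\alpha$ be a primitive root of an even lattice $L$, with $\alpha^2=2m$. Then $\beta=\alpha/m$ lies in $L^*$, and the reflection is
$$s(z)=z-m(\beta,z)\beta,\qquad \beta^2=2/m. \tag{1.1.1}$$

A hyperbolic lattice is *reflective* if its reflections generate a subgroup of finite index in its automorphism group. A positive definite lattice is *reflective* if its roots span it over $\mathbb Q$. Since a definite lattice splits uniquely into indecomposable ones, its orthogonal summands are reflective whenever it is.

### 1.2. Similarity classes

A rational space $V$ of signature $(n,1)$ is *reflective* if it contains a reflective lattice. Commensurability classes of arithmetic reflection groups over $\mathbb Q$ correspond to similarity classes of reflective spaces.

Let $m_p$ be the Witt index of $V_p=V\otimes\mathbb Q_p$. Let $T$ be the set of primes at which the anisotropic kernel of $V_p$ has dimension at least $3$. For odd $n$, let $\delta$ be the square-free integer representing $(-1)^{(n+1)/2}\det V$.

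The similarity class of $V$ is determined by $T$ for even $n$, and by $(\delta,T)$ for odd $n$ (see [Ma]). An odd prime is bad if and only if it lies in $T$ or divides $\delta$. The invariants satisfy the following relations.

- For even $n$, the number $|T|$ is even if and only if $n\equiv0,2\pmod 8$.
- For odd $n$, the number $\delta$ is a square in $\mathbb Q_p$ for every $p\in T$. If $\delta=1$, then $|T|$ is even if and only if $n\equiv1\pmod8$.

### 1.3. Two necessary conditions

**Lemma 1.3.1** (Vinberg [V]). *If $S$ is reflective and $c\in S$ is primitive and isotropic, then $c^\perp/\mathbb Zc$ is reflective.*

**Lemma 1.3.2** (cf. Bugaenko [Bu]). *If $M$ is hyperbolic of rank at least $3$ and $M\oplus\langle1\rangle$ is reflective, then $M$ is reflective.*

*Proof.* Let $e$ generate $\langle 1\rangle$, and take a Weyl chamber with a facet in $e^\perp$. This facet has finite volume. Suppose another wall meets it at the angle $\pi/k$. If $k$ were odd, the root of that wall would have norm $1$ and a non-integral product with $e$. So $k$ is even, and the ridge lies on a mirror perpendicular to $e^\perp$. Hence the facet is bounded by mirrors of $M$. ∎

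## 2. Classification of reflective spaces of ranks nine to fourteen

### 2.1. The principle of classification

Let $V$ be reflective, $n\ge8$. Put $d=n-1$ and write $V=(U\otimes\mathbb Q)\oplus E$, where $E$ is positive definite of dimension $d$.

In Sect. 2.2 we normalize a reflective lattice in $V$ and obtain genera in $E$ all of whose members are reflective. In Sect. 2.3 we give conditions under which such a genus contains a non-reflective lattice. In Sect. 2.4 we show that one of these conditions holds for every space outside Table 1.

We use the arithmetic of quadratic forms as in [CS], [N1], [O]. In particular, a positive definite space $B$ embeds in $E$ if $\dim B\le d-3$. If $\dim B=d-2$, the embedding can fail only at a prime $q$ for which $-\det B\det E$ is a square in $\mathbb Q_q$. Determinants of spaces are taken square-free.

### 2.2. Standard lattices

For an even lattice $L$, let $A_L=L^*/L$ be its discriminant form, with norms in $\mathbb Q/2\mathbb Z$ and products in $\mathbb Q/\mathbb Z$. Let $A_{L,p}$ be its $p$-part. We write $[a/N]$ for the cyclic form of order $N$ generated by an element of norm $a/N$.

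The form $A_L$ is Witt equivalent to a unique anisotropic form $A^0$. This is the discriminant form of the maximal even lattices in $L\otimes\mathbb Q$, and it is the same for $V$ and $E$. Its signature is $d$ modulo $8$. The space $E$ is determined by $d$, $\det E$ and the odd part of $A^0$.

For odd $p$ the non-zero anisotropic $p$-forms are $p^+=[4/p]$, the other cyclic form $p^-$, and a plane $p^\circ$. A $p$-elementary form of rank at least $2$ contains both $p^+$ and $p^-$. The signatures of $3^+,3^-,5^+,5^-,7^+,7^-$ are $6,2,4,0,2,6$, and $p^\circ$ has signature $4$. We shall use
$$[4/15]=3^-\oplus5^-,\qquad[4/21]=3^+\oplus7^-,\qquad[4/35]=5^-\oplus7^-. \tag{2.2.1}$$

There are sixteen anisotropic $2$-forms.

- Eight are elementary. They are the forms $q_s$, of signature $s$, in Table 2.
- The others belong to $D_j$ and $D_j\oplus A_1$, where $j=1,3,5,7$ and $D_1=\langle4\rangle$. They occur exactly when $\det E\equiv d\pmod2$. Each has exactly one element of norm $1$, and those of order $8$ contain $[3/2]$.

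We say that $A^0$ has *odd type* if it has exactly one element $\varepsilon$ of norm $1$.

Unless $A^0_2$ is $q_0$ or $q_4$, it has a *distinguished element* of order $2$, fixed by all automorphisms of $A_2^0\oplus A_{U(2)}^{\,k}$ for every $k$. For $q_s$ this is the characteristic element. For the other forms it is the only non-zero element divisible by $2$. In odd type it equals $\varepsilon$.

**Definition 2.2.1.** An even lattice $L$ is *standard*, with *levels* $k_p$, if for every $p$ the lattice $L_p$ is the orthogonal sum of a maximal even lattice and $U(p)^{k_p}$.

The standard lattices with given levels in a given space form one genus. The next statement is a form of Watson's reduction, parallel to [N2, Sect. 2.2].

**Proposition 2.2.2.** *After rescaling, $V$ contains a standard reflective lattice $S$ such that $2k_p\le m_p$ for all $p$, and $A_{S,p}$ has rank at most $(n+1)/2$ for all odd $p$.*

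*Proof.* Let $W$ be the Weyl group of a reflective lattice in $V$. Let $S$ be maximal among the even $W$-invariant lattices. Then $A_{S,p}$ has no non-zero invariant isotropic subgroup.

Let $J\subset A_{S,p}$ be generated by the isotropic elements. If $J$ had exponent $p^e$ with $e\ge2$, then $p^{e-1}J$ would be such a subgroup. So $pJ=0$. The isotropic elements orthogonal to $J$ also form an invariant isotropic subgroup. So every isotropic $x\ne0$ has a non-zero product with some isotropic $y$.

Split off as many copies of $A_{U(p)}$ as possible. The remainder is anisotropic: otherwise an isotropic $x$ in it and the projection of a corresponding $y$ would span one more copy. Each copy lifts to a summand $U(p)$ of $S_p$. Thus $S$ is standard.

Among all rescalings of $V$ and all standard $W$-invariant lattices, choose $S$ with $\sum k_p$ minimal, and then with $|\det S|$ minimal. Multiply by $p$ the form of the invariant lattice
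$$\{x\in S^*:\ px\in S,\ p\,x^2\in2\mathbb Z\}.$$
The result is even and has the summand $U^{k_p}$ at $p$. It lies in a standard invariant lattice with level at most $m_p-k_p$ at $p$ and the same levels elsewhere. Hence $2k_p\le m_p$.

Let $p$ be odd. If $2k_p<m_p$, the bound on the rank follows because the rank of $A_p^0$ is at most $\min(2,\,n+1-2m_p)$. If $2k_p=m_p$, the lattice just constructed has the same levels as $S$ and the complementary $p$-rank. The bound then follows from the minimality of $|\det S|$. ∎

Fix such an $S$. Call a standard lattice $\Lambda\subset E$ *admissible* if its levels satisfy $l_p\in\{k_p-1,k_p\}$. Then $S$ and $U(e)\oplus\Lambda$ lie in one genus for a square-free $e$. This genus has one class, since it is indefinite and splits off $U$ at every prime. Lemma 1.3.1 gives the following.

**Corollary 2.2.3.** *Every admissible lattice is reflective.*

Unless stated otherwise, we take $l_p=\max(k_p-1,0)$. There is one standing exception: if we need a form $p^\pm\subset A_S$ which this choice would lose, then $k_p=1$ and we take $l_p=1$.

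For odd $p$, let $r_p$ be the rank of the unimodular part of $\Lambda_p$. With these conventions
$$r_p\ge\min(d-3,\ d/2+1). \tag{2.2.2}$$
Moreover, if $l_p=k_p-1>0$, then $m_p\ge4$ and $E_p$ has Witt index at least $l_p+2$.

### 2.3. Non-reflective admissible lattices

In each case we find a non-zero vector $v$ orthogonal to all roots.

**Lemma 2.3.1.** *Let $x\in A_\Lambda$ have norm $t$ modulo $2$, where $0<t<1/2$ and $2/t\notin\mathbb Z$. Suppose that $(x,\phi x)$ is at distance at least $t$ from $\mathbb Z$ for all $\phi\in O(A_\Lambda)$. Then the genus of $\Lambda$ contains a non-reflective lattice.*

*Proof.* Every $\Lambda_p$ splits off $U$. So the class $x$ locally contains a primitive vector of $\Lambda^*$ of norm $t$. After changing $\Lambda$ within its genus, we get such a vector $v$ globally.

Every automorphism $\phi$ of $\Lambda$ satisfies $|(v,\phi v)|\ge t$, so $\phi v=\pm v$. The reflection in $v$ does not preserve $\Lambda$: it moves some lattice vector by $2v/t$, whose norm $4/t$ is not even. So all roots are orthogonal to $v$. ∎

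We apply this when $A_{\Lambda,p}$ is cyclic for the odd primes $p$ dividing the order of $x$, and the $2$-part of $x$ is zero or distinguished. If only one odd prime occurs, then $\phi x=\pm x$ and the condition on products holds. It also holds for $t=8/35$ and $t=7/30$, where the only other values of $(x,\phi x)$ are $\pm13/35$ and $\pm13/30$.

**Lemma 2.3.2.** *It is impossible that $[3/2]\subset A^0$ and $5^+\subset A_S$.*

*Proof.* Suppose both hold. Then $A_\Lambda=[3/10]\oplus A'$. Let $K$ be the even overlattice of index $3$ of $A_2\oplus\langle30\rangle$. Its discriminant form is generated by a primitive dual vector of norm $3/10$. So $K$ is not reflective, by the preceding proof.

At odd primes the rank of $A'$ is at most $d-4$, by (2.2.2). At $2$ it is at most $2$ if $l_2=0$, and at most $d-1-m_2\le d-5$ otherwise. By [N1, Cor. 1.10.2], $A'$ is the form of an even positive definite lattice $K'$ of rank $d-3$. Then $K\oplus K'$ is admissible and not reflective. ∎

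A *block* is one of the following lattices $B$, with a marked vector $v\in B^*$ of odd order $N$ modulo $B$.

**The blocks $X(N,t,c)$.** Take orthogonal vectors $v,u_1,\dots,u_t,w$ with $v^2=4/N$, $u_i^2=1$ and $w^2=c$. The block has rank $t+2$ and is generated by
$$Nv,\qquad u_i+\tfrac N2v,\qquad y=\tfrac N4v+\tfrac12(u_1+\dots+u_t)+w.$$
It is even when $(N+t)/4+c\in2\mathbb Z$. We use the following even blocks:

- $X(N,2,c)$ with $0<c<2$, where $N$ is $15$, $21$, $35$ or a prime $\ge11$;
- $X(7,3,\frac32)$, $X(7,3,\frac72)$, $X(7,2,\frac{15}4)$ and $X(5,4,\frac74)$;
- the block $X'$ of rank $7$, generated by $X(5,4,\frac74)$ and
$$y'=\tfrac54v+\tfrac12(-u_1+u_2+u_3+u_4)+w',$$
where $w'\perp v,u_i$, $\ w'^2=\frac74$ and $(w,w')=\frac14$.

**The blocks $Y_N$.** These are generated by a root lattice $R\perp v$ and a vector $g=\lambda v+\omega$ with $\omega\in R^*$, as in Table 3. The blocks $Y_7,Y_{11}$ are even, and $Y_5,Y_{15}$ are odd.

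For $p\mid N$ the form $A_{B,p}$ is generated by $v$, with one exception: for $X(7,3,\frac72)$ it is $7^\circ$.

We say that a block $B$ *fits* if

(a) $B\otimes\mathbb Q$ embeds in $E$;

(b) for every $p\mid N$ we have $A_{B,p}\subset A_{\Lambda,p}$, and either $l_p=0$ or $r_p\ge\operatorname{rk}B$;

(c) $B$ is even, or $A^0$ has odd type.

**Lemma 2.3.3.** *Let $B$ fit, and let $x\in B$. Then there are lattices $\Lambda\subset\Lambda'\subset M$ in $E$ such that:*

1. *$\Lambda$ is admissible, and $\Lambda'=\Lambda$ if $B$ is even;*
2. *$B\subset M$ and $v\in M^*$;*
3. *$[M:\Lambda']$ is prime to $N$;*
4. *$Nv,\,x\in\Lambda'$ and $(v,\Lambda')=(v,M)$.*

*Every reflection (1.1.1) of $\Lambda$ satisfies $\beta\in\Lambda'^*$ and $s(v)\in M^*$.*

*Proof.* We prescribe the lattices locally.

For $p\mid N$ take $M_p=\Lambda'_p=\Lambda_p$, with $B_p$ as an orthogonal summand. If $r_p\ge\operatorname{rk}B$, this is possible by the Jordan decomposition. If $l_p=0$, add to $B_p$ a maximal lattice in its orthogonal complement.

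For $q\nmid N$ let $M_q\supset B_q$ be maximal even if $B$ is even, and maximal integral if $B$ is odd.

In the second case we claim that the even sublattice of $M_2$ is maximal even. Let $\varepsilon$ be the class of the odd vectors of $M_2$ in the discriminant form of that sublattice. By maximality, no element other than $0,\varepsilon$ is orthogonal to $\varepsilon$ and has integral norm. An isotropic element of order $2$ would therefore span a copy of $A_{U(2)}$ with $\varepsilon$. The complement would be $A_2^0$ and would have no element of norm $1$, contrary to (c). This proves the claim.

If $l_q>0$, then $M_q$ splits off $U^{l_q+2}$. So the orthogonal complement of the two vectors $v,x$ in $M_q$ splits off $U^{l_q}$. Replace this summand by its sublattice $U(q)^{l_q}$. This defines $\Lambda'$. Its even sublattice $\Lambda$ is admissible, and 1–4 hold.

If $B$ is odd, then $\Lambda'/\Lambda$ is generated by the distinguished element. So in all cases $s(z)-z\in\Lambda$ for $z\in\Lambda'$, which means that $\beta\in\Lambda'^*$. Finally, $s(v)\in\Lambda'^*$ and $Ns(v)\in\Lambda'$. By 3 this gives $s(v)\in M^*$. ∎

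**Lemma 2.3.4.** *No block $X$ or $X'$ fits. Here we assume $l_5=0$ for $X(5,4,\frac74)$, $\ l_7=0$ for $X(7,3,\frac72)$, and $A_{\Lambda,7}$ cyclic for $X(7,2,\frac{15}4)$.*

*Proof.* Apply Lemma 2.3.3 with $x=u_1+Nv/2$. By Corollary 2.2.3, some reflection $s$ of $\Lambda$ moves $v$. Put
$$v'=s(v),\qquad i=N(\beta,v),\qquad j=N(v,v').$$
Then $i,j$ are integers, $-4\le j<4$, and
$$m\,i^2=N(4-j). \tag{2.3.1}$$
If $i$ is odd, then $(\beta,x)\in\mathbb Z$ gives $(\beta,u_1)\in\frac12+\mathbb Z$. Hence $2/m\ge\frac14+i^2/4N$, that is,
$$m\le4+j\qquad(i\text{ odd}). \tag{2.3.2}$$

*The case $j=-4$.* Then $s$ is the reflection in $v$. Since $(v,y)=1$, we have $(v,\Lambda)=\mathbb Z$. So $s$ moves some vector of $\Lambda$ by $Nv/2$, which has odd norm $N$. This is impossible.

*The case of odd $j$.* Since $v'\in M^*$, the product of $v'$ with each of $u_1,\dots,u_t$ lies in $\frac12+\mathbb Z$. So $4/N\ge j^2/4N+t/4$. This leaves only $N=7$, $t=2$, $j=\pm1$. Then (2.3.1) gives $i=\pm1$ and $m\ge21$, contrary to (2.3.2).

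*The case $j=\pm2$.* Then $i$ is odd. For $j=2$ we get $m=2N>6$, contrary to (2.3.2). For $j=-2$ we get $m=2$ and $i^2=3N$, which is false for our $N$.

*The case $j=0$.* By (2.3.1) and (2.3.2), $m=N$ and we may assume $i=2$. Thus $N\beta\in\Lambda$, and so $\beta\in M^*$. Write $\beta=v/2+z$, where $z\perp v$ and $z^2=1/N$. The products of $\beta$ with $u_1,\dots,u_t$ are integers, hence zero. From $(\beta,y)\in\mathbb Z$ we get
$$(z,w)\in\tfrac12+\mathbb Z.$$
This is impossible if $c<N/4$. Four blocks remain.

- For $X(7,2,\frac{15}4)$, the orthogonal vectors $v,v'$ generate a non-cyclic subgroup of $A_{\Lambda,7}$.
- For $X(5,4,\frac74)$, the class of $v+2v'$ is a non-zero isotropic element of $A_{\Lambda,5}=A^0_5$.
- For $X(7,3,\frac72)$, the projections of $z$ to $w$ and to $B^\perp$ both have norm $1/14$. But the complement of $B_7$ in $M_7$ is unimodular.
- For $X'$, also $(z,w')\in\frac12+\mathbb Z$. The projection of $z$ to the plane of $w,w'$ then has norm at least $1/4>z^2$.

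Each of these is a contradiction. ∎

**Lemma 2.3.5.** *No block $Y_N$ fits. Here we assume $A_{\Lambda,N}$ cyclic for $N=7,11$, and $d=7$ for $N=15$.*

*Proof.* Apply Lemma 2.3.3 with $x=g$, and let $v'=s(v)\ne v$. If $v'=-v$, then $s$ moves some vector of $\Lambda'$ by $2\lambda v$, whose norm is not an integer. So $v'\ne\pm v$.

Let $N=7$ or $11$. One of the vectors $z=v\pm v'$ lies in $M$. The integer $(z,v)=z^2/2$ lies strictly between $0$ and $2v^2<2$. So $(z,v)=1$ and $z^2=2$. Since $(z,g)\in\mathbb Z$, we have $(z,\omega)\notin\mathbb Z$. Therefore $z^2\ge1/v^2+\omega^2=5/2$, a contradiction.

Let $N=15$. The projection of $v'$ to $v^\perp$ is a non-zero vector of $A_6^*$. Its norm is at least $6/7>v^2$, a contradiction.

Let $N=5$, and put $j=5(v,v')$. If $j=\pm1$ or $\pm2$, then $(v',\omega)\notin\mathbb Z$. So the projection of $v'$ to $R^*$ has norm at least $2/3>v^2$, a contradiction.

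If $j=0$, then $m(\beta,v)^2=3/5$, which forces $m=15$ and $(\beta,v)=\pm1/5$. The projection of $\beta$ to $v^\perp$ has norm $1/15$. From $(\beta,g)\in\mathbb Z$ we get $(\beta,\omega)^2\ge\frac19>\frac1{15}\cdot\frac43$, contrary to the Cauchy–Schwarz inequality. ∎

When $A^0$ has three elements of norm $1$, reflections may permute them. A larger block handles this.

**Lemma 2.3.6.** *Suppose that $A^0_2\in\{q_3,q_4,q_5\}$, $A^0_5=5^-$, $l_2\le2$, and $l_q=0$ for all odd $q$. Then $(Y_5\oplus I_3)\otimes\mathbb Q$ does not embed in $E$.*

*Proof.* Suppose it does. Construct $M\supset Y_5\oplus I_3$ as in Lemma 2.3.3; this used only that $A^0$ has an element of norm $1$. Form $\Lambda'$ and $\Lambda$ by choosing the summand $U^{l_2}$ inside $R\otimes\mathbb Z_2\cong U^2$. Then $\Lambda$ is admissible, and $\Lambda'$ contains $5v$ and $I_3$. Let a reflection (1.1.1) of $\Lambda$ move $v$.

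If $\beta\in\Lambda'^*$, the proof of Lemma 2.3.5 applies. The case $v'=-v$ is excluded at the prime $3$, where $\Lambda'$ and $M$ agree. The case $j=0$ cannot occur, because $A_{\Lambda,5}$ is cyclic.

Otherwise $m$ is even, and the products of $\beta$ with the three unit vectors lie in $\frac12+\mathbb Z$. So $\beta^2\ge3/4$ and $m=2$. Then $|(\beta,v)|\ge1/2$, and $1=\beta^2\ge\frac34+\frac5{12}$, a contradiction. ∎

### 2.4. The classification

**Basic Theorem 2.4.1.** *Table 1 is the complete list of similarity classes of reflective spaces with $8\le n\le13$.*

*Proof.* Steps 1 and 2 hold for all $d\ge7$ and prove Theorem 2.

**Step 1. Primes $p\ge11$.** By (2.2.2), the block $X(N,2,c)$ fits whenever $[4/N]\subset A_S$. So Lemma 2.3.4 gives
$$[4/N]\not\subset A_S\quad\text{for }N=15,21,35\text{ and all primes }N\ge11. \tag{2.4.1}$$
Thus a prime $p\ge11$ can divide $\det S$ only if $A_{S,p}=p^-$. For $p=11$ the block $Y_{11}$ would then fit.

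For $p\ge13$ there is an even non-residue $a$ with $4\le a<p/2$. For $p=13,17,23$ take $a=6,6,10$. For other $p$, take $a=8$ if $2$ is a non-residue. If $2$ is a residue, take twice the least non-residue; the latter is less than $\sqrt p+1$. Now Lemma 2.3.1 with $t=a/p$ gives a contradiction. Hence no prime $p\ge11$ divides $\det S$.

**Step 2. The prime $7$.** We show that $A^0_7=0$, and that $7\nmid\det S$ if $d\ge8$. Suppose not.

If $d\ge8$ and $7^+\subset A_S$, then $X(7,3,\frac32)$ fits. If $d=7$, then $k_7\le1$, and we take $l_7=0$. In that case, if $A^0_7=7^+$, then $X(7,2,\frac{15}4)$ fits.

There remain the cases $A_{\Lambda,7}=7^-$, and $A_{\Lambda,7}=7^\circ$ with $d=7$. In both, (2.2.1) and (2.4.1) give
$$A_{S,3}\in\{0,3^-\},\qquad A_{S,5}\in\{0,5^+\}.$$

*Let $A_{\Lambda,7}=7^-$.* If there is a distinguished element, of norm $1$, $\frac12$ or $\frac32$, apply Lemma 2.3.1 with $t=\frac37$, $\frac3{14}$ or $\frac5{14}$ respectively. If $A_{S,5}=5^+$, apply it with $t=\frac8{35}$.

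Otherwise $d$ is even and $A_{S,5}=0$. For $d\ge10$ the block $Y_7$ fits. For $d=8$ the signature forces $A^0=3^-\oplus7^-$. Then $E\cong(Y_7\oplus\langle6\rangle)\otimes\mathbb Q$, and $Y_7$ fits again.

*Let $d=7$ and $A_{\Lambda,7}=7^\circ$.* The block $X(7,3,\frac72)$ has determinant $2$ modulo squares. It embeds in $E_q$ for all odd $q$, by comparison of Jordan decompositions. At $2$ it can fail to embed only if $-2\det E$ is a square, that is, if $\det E=30$. In that case $A^0=q_5\oplus3^-\oplus5^+\oplus7^\circ$, contrary to Lemma 2.3.2.

**Step 3. The prime $5$.** From now on $d\le12$. We have three facts.

(α) If $d\ge8$ and $A^0$ has odd type, then $5^-\not\subset A_S$. Otherwise $Y_5$ would fit.

(β) If $[3/2]\subset A^0$, then $5^+\not\subset A_S$. This is Lemma 2.3.2.

(γ) If $5^-\subset A_S$, then $A_{S,3}\in\{0,3^+\}$. This follows from (2.4.1).

Assume that $5$ is bad and $(n,\delta)\ne(9,5)$. Note that $5$ is not bad when $d=9$ and $A^0=q_1\oplus5^-$, since then $E\cong(E_8\oplus\langle10\rangle)\otimes\mathbb Q$. We derive a contradiction in four cases.

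*(a) $k_5\ge2$.* Then $d\ge8$, and $A_S$ contains both $5^+$ and $5^-$. So $A_2^0\in\{q_0,q_1,q_4\}$ and $A_{S,3}\in\{0,3^+\}$.

- For $d=8$ the rank bound makes $A^0_5$ cyclic, and the signature gives $A_3^0=0$. Thus $\delta=5$.
- For $d=9$ the signature gives $A^0=q_1\oplus5^-$.
- For $d\ge10$ the block $X'$ fits, unless $d=10$ and $A_{S,5}$ has rank $6$. In that case $A^0_5=5^\circ$ and $A_3^0=3^+$, so $\delta=-3$. This is a non-square unit at $5$, so $5$ is not bad.

*(b) $d\ge8$, $l_5=0$ and $5^+\subset A^0$.* For $d\ge9$ the block $X(5,4,\frac74)$ fits.

Let $d=8$. By (β), $\delta$ is odd, so $\delta\in\{1,3,15\}$. Also $A_3^0\ne3^\circ$; otherwise $\delta=1$ and $A^0_5=5^\circ$, contrary to (γ). The block has determinant $35$ modulo squares. It embeds in $E_2$ and $E_7$ (the completions at $2$ and $7$), because $-35\delta$ is not a square there. It embeds at all other primes by comparison of Jordan decompositions. So it fits.

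*(c) $d\ge8$, $l_5=0$ and $A^0_5=5^-$.* By (α) and (γ), $A^0_2=q_s$ with $s\ne2,6$. Moreover, either $A_{S,3}=0$ and $s\equiv d$, or $A_{S,3}=3^+$ and $s\equiv d+2$.

In the first case the values $d=8,9$ are excluded by our assumption, so $d=11,12$. In the second case $d=9,10,11$. Always $s\in\{3,4,5\}$. Also $l_2\le2$, since $m_2\le7$.

The space $(Y_5\oplus I_3)\otimes\mathbb Q$ embeds in $E$. This is automatic for $d\ge11$. For $d=9$ and $d=10$, the space $E$ is spanned by $Y_5\oplus I_3\oplus\langle2\rangle$ and $Y_5\oplus I_5$ respectively. This contradicts Lemma 2.3.6.

*(d) $d=7$.* Here $m_5=3$, so we take $l_5=0$. The prime $5$ is bad exactly when $A^0_5=5^\circ$, or $A^0_5=5^\eta$ with $\eta\ne\left(\frac{\det E/5}5\right)$.

If $\det E$ is even, (γ) leaves five pairs $(A_3^0,A_5^0)$. For
$$(0,5^+),\quad(3^\circ,5^+),\quad(0,5^\circ),\quad(3^+,5^\circ)$$
the $2$-part is $q_3,q_7,q_3,q_5$ respectively, contrary to (β). For $(3^+,5^-)$ it is $q_1$, and Lemma 2.3.1 applies with $t=7/30$.

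If $\det E$ is odd, then $A^0$ has odd type, and again five pairs remain. With $X=X(5,4,\frac74)$, the space $E$ is spanned by the following lattices.

| $(A^0_3,A^0_5)$ | $(0,5^-)$ | $(3^+,5^\circ)$ | $(0,5^\circ)$ | $(3^+,5^+)$ | $(3^-,5^+)$ |
|---|---|---|---|---|---|
| lattice | $Y_5\oplus A_2$ | $Y_5\oplus\langle1\rangle\oplus\langle5\rangle$ | $X\oplus\langle35\rangle$ | $X\oplus\langle21\rangle$ | $Y_{15}$ |

In the last column $3\in T$, so $l_3=0$. Thus in each column the displayed block fits, a contradiction.

By Steps 1–3 and Sect. 1.2, only three classes outside Table 1 remain:
$$(n,\delta,T)=(11,-6,\varnothing),\quad(11,-2,\{3\}),\quad(13,6,\varnothing).$$

**Step 4. The two classes with $n=11$.** Here $A_2^0$ is non-elementary of order $8$, $A^0_3\ne0$, and $k_2,k_3\le2$. By (α) and (β), $5\nmid\det S$.

An admissible $\Lambda$ is the even sublattice of the odd lattice $\Lambda'=\Lambda+\mathbb Z\varepsilon$, and the two have the same automorphisms. The $2$-part of $\Lambda'^*/\Lambda'$ is elementary of odd rank $1+2l_2$. So both $2$-adic Jordan components of $\Lambda'$ are odd. By [CS, Ch. 15, §7], the genus of $\Lambda'$ is determined by this rank and by $A_{\Lambda,3}$. It suffices to find a non-reflective lattice of rank $10$ with these invariants.

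Start with the lattices
$$D_7\oplus\langle2\rangle\oplus\langle12\rangle,\qquad D_3\oplus\langle2\rangle^3\oplus\langle12\rangle,\qquad D_3\oplus\langle6\rangle\oplus\langle12\rangle,$$
and let $e$ generate the last summand. Adjoin to each the sum of a spinor weight of $D_j$, half the generators of the middle summands, and $e/4$. This vector has norm $3$. Call the results $K_9,K_7,K_5$.

Similarly, let $K_{10}$ be obtained from $A_9\oplus\mathbb Ze$, $e^2=15$, by adjoining $\omega_4+e/5$. Here $\omega_4$ is the fundamental weight of norm $12/5$.

The discriminant groups of $K_9,K_7,K_5,K_{10}$ have elementary $2$-parts of ranks $1,3,1,1$. Their $3$-parts are $3^+$, $3^+$, $3^+\oplus3^-$, $3^-$.

None of the four is reflective. Indeed, all adjoined cosets have minimal norm at least $3$. So in $K_9,K_7,K_{10}$ the vectors of norm $2$ span $e^\perp$. In $K_5$ they span $D_3$, whose complement is $\langle6\rangle\oplus\langle12\rangle$. Hence every automorphism preserves $\pm e$. But the reflection in $e$ does not preserve the lattice.

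We now complete the following lattices to rank $10$ by copies of $\langle1\rangle$.

- If $k_3\ge1$, take $l_3=1$ and $K_5\oplus P\oplus\langle2\rangle^{2l_2}$. Here $P=\langle3\rangle,\ A_2,\ \langle3\rangle^2$ for $A_3^0=3^+,3^-,3^\circ$.
- If $k_3=0$ and $A^0_3\ne3^-$, take $K_9$ for $l_2=0$ and $K_7$ for $l_2=1$. Add $\langle3\rangle$ if $A^0_3=3^\circ$.
- If $k_3=0$, $A_3^0=3^-$ and $k_2\le1$, take $K_{10}$.
- If $k_3=0$, $A_3^0=3^-$ and $k_2=2$, take $l_2=2$ and $(K^*\cap\frac12K)(2)$, where $K=K_7\oplus\langle2\rangle^2\oplus\langle1\rangle$. This lattice has the same automorphisms as $K$.

In every case Corollary 2.2.3 is contradicted.

**Step 5. The class $(13,6,\varnothing)$.** The odd lattice $S+\mathbb Z\varepsilon$ is invariant under $O(S)$, so it is reflective. At every prime its unimodular part has rank at least $7$. So it splits off $I_2$ locally, and therefore globally, since it is alone in its genus. By Lemma 1.3.2 the complement is reflective. It has $n=11$ and $\delta=-6$, contrary to Step 4.

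**Step 6. Existence.** The lattices $\langle-a\rangle\oplus I_n$, $n\le13$, are reflective for $a=1,2$ by [V], and for $a=3$ by [Mc].

Next, let $J$ be a spherical subdiagram of the diagram of Conway's polyhedron for $II_{25,1}$, of rank at most $23$ and with no component $A_k$ or $D_5$. The corresponding face has finite volume and is bounded by mirrors of $J^\perp$ ([B1], [B2]; see also [A1, §2]). So $J^\perp$ is reflective. Conway's diagram contains $\tilde E_6^4$ and $\tilde E_8^3$, and hence the four diagrams $J$ used in Table 1.

In Mcleod's diagram for $\langle-3\rangle\oplus I_{10}$, the simple roots of norm $2$ form a component of the graph of odd-labelled edges. This component is a tree: a chain of nine vertices, with a tenth joined to the middle one. By Brink's theorem [Br], the centralizer of such a simple reflection in the Weyl group is generated by reflections. So for such a root $\alpha$ the lattice $\alpha^\perp\cong\langle-3\rangle\oplus\langle2\rangle\oplus I_8$ is reflective. It has $\delta=6$.

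Finally, let $F$ be the even overlattice of index $2$ of $E_7\oplus\mathbb Ze$, where $E_7$ is the root lattice and $e^2=10$. It has determinant $5$. It is reflective, since $e$ is a root. In the half-space model at the corresponding cusp of $U\oplus F$, the vertical mirrors cut out a compact alcove. The hemispheres of radius $\sqrt2$ about the points of $F$ are also mirrors. So it suffices to show that $F$ has covering radius at most $\sqrt2$.

The lattice $F$ consists of layers at distance $\sqrt{10}/2$, which are alternately the two cosets of $E_7$ in $E_7^*$. The squared covering radii of $E_7$ and $E_7^*$ are $3/2$ and $7/8$ [CS]. A point within $1/\sqrt2$ of a layer is at squared distance at most $\frac12+\frac32$ from $F$. Any other point is at distance less than $1$ from both adjacent layers, hence at squared distance less than $1+\frac78$ from $F$. So $U\oplus F$ is reflective.

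The invariants in Table 1 are read off from the Jordan decompositions at odd primes and from Sect. 1.2. ∎

Theorem 1 follows by Sect. 1.2. In the language of [N2] we obtain:

**Corollary 2.4.2.** *Let $\Delta$ be a hyperbolic root system of restricted arithmetic type and of elliptic type, of rank between $9$ and $14$. Then its root lattice spans a space similar to exactly one of the nineteen spaces of Table 1. All nineteen occur.*

## Tables

**Table 1.** The reflective spaces with $8\le n\le13$. Orthogonal complements are taken in $II_{25,1}$.

| No. | $n$ | $\delta$ | $T$ | a reflective lattice |
|---|---|---|---|---|
| 1 | 8 | | $\varnothing$ | $\langle-1\rangle\oplus I_8$ |
| 2 | 8 | | $\{2,3\}$ | $(E_6E_7D_4)^\perp$ |
| 3 | 9 | $1$ | $\varnothing$ | $\langle-1\rangle\oplus I_9$ |
| 4 | 9 | $1$ | $\{2,3\}$ | $(E_6E_6D_4)^\perp$ |
| 5 | 9 | $2$ | $\varnothing$ | $\langle-2\rangle\oplus I_9$ |
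| 6 | 9 | $3$ | $\varnothing$ | $\langle-3\rangle\oplus I_9$ |
| 7 | 9 | $5$ | $\varnothing$ | $U\oplus F$ |
| 8 | 9 | $6$ | $\varnothing$ | $\langle-3\rangle\oplus\langle2\rangle\oplus I_8$ |
| 9 | 10 | | $\varnothing$ | $\langle-1\rangle\oplus I_{10}$ |
| 10 | 10 | | $\{2,3\}$ | $\langle-3\rangle\oplus I_{10}$ |
| 11 | 11 | $-1$ | $\varnothing$ | $\langle-1\rangle\oplus I_{11}$ |
| 12 | 11 | $-2$ | $\varnothing$ | $\langle-2\rangle\oplus I_{11}$ |
| 13 | 11 | $-3$ | $\varnothing$ | $\langle-3\rangle\oplus I_{11}$ |
| 14 | 12 | | $\{2\}$ | $\langle-1\rangle\oplus I_{12}$ |
| 15 | 12 | | $\{3\}$ | $(E_6E_7)^\perp$ |
| 16 | 13 | $1$ | $\{2\}$ | $\langle-1\rangle\oplus I_{13}$ |
| 17 | 13 | $1$ | $\{3\}$ | $(E_6E_6)^\perp$ |
| 18 | 13 | $2$ | $\varnothing$ | $\langle-2\rangle\oplus I_{13}$ |
| 19 | 13 | $3$ | $\varnothing$ | $\langle-3\rangle\oplus I_{13}$ |

**Table 2.** The elementary anisotropic $2$-forms $q_s$.

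| $s$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| form of | $E_8$ | $A_1$ | $A_1^2$ | $A_1^3$ | $D_4$ | $D_4\oplus A_1$ | $D_6$ | $E_7$ |
| elements of norm $1$ | 0 | 0 | 1 | 3 | 3 | 3 | 1 | 0 |
| norm of the distinguished element | – | $1/2$ | $1$ | $3/2$ | – | $1/2$ | $1$ | $3/2$ |
| contains $[3/2]$ | no | no | no | yes | no | yes | yes | yes |

**Table 3.** The blocks $Y_N$.

| $N$ | $R$ | $v^2$ | $\lambda$ | $\omega^2$ | determinant | odd part of the discriminant form |
|---|---|---|---|---|---|---|
| 11 | $A_2$ | $6/11$ | $11/3$ | $2/3$ | 22 | $11^-$ |
| 7 | $E_6$ | $6/7$ | $7/3$ | $4/3$ | 14 | $7^-$ |
| 5 | $A_2\oplus A_2$ | $3/5$ | $5/3$ | $4/3$ | 15 | $3^+\oplus5^-$ |
| 15 | $A_6$ | $7/15$ | $15/7$ | $6/7$ | 15 | $3^-\oplus5^+$ |
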